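\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\st}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Embedding subshifts into arbitrary sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the embedding theorems of MacDonald and of Marcus, Meyerovitch, Thomsen and Wu from covers by shifts of finite type (SFTs) to factor codes on any irreducible sofic shift. This gives necessary and sufficient conditions for a subshift to embed into an irreducible sofic shift of larger entropy. We then show that it is decidable, for any two sofic shifts $Z$ and $Y$, whether $Z$ has an embedding into $Y$ whose image contains none of finitely many distinguished irreducible subshifts of $Y$. For an infinite irreducible SFT or near Markov shift $Y$, this requirement just says that the image is not $Y$. We also show that embedding and conjugacy are decidable for countable sofic shifts.
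\end{abstract}

\maketitle

\section{Introduction}

Krieger proved that entropy and periodic points are the only obstacles to embedding a subshift properly into a mixing SFT. Write $Q_n(X)$ for the set of points of least period $n$ in $X$, and $q_n(X)$ for its cardinality.

\begin{thm}[Krieger \cite{Kr1}]
A subshift $Z$ embeds into a mixing SFT $Y$ with $h(Z)<h(Y)$ if and only if $q_n(Z)\le q_n(Y)$ for every $n$.
\end{thm}

This fails for mixing sofic targets \cite[Example 3.1]{B}, and finding the right conditions for them is an old problem. Boyle \cite{B} gave sufficient conditions, and Thomsen \cite{T} gave necessary and sufficient ones for a restricted class of shifts $Z$. Recent progress started from a variant of the question.

\begin{defn}
Let $\pi:X\to Y$ be a sliding block code. A subshift $Z$ \emph{embeds through} $\pi$ if there is a sliding block code $\psi:Z\to X$ such that $\pi\psi$ is injective.
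\end{defn}

Put $r_n(\pi)=\#(Q_n(Y)\cap\pi(Q_n(X)))$, and call $Z$ \emph{$p$-periodic} if it factors onto a cycle of length $p$.

\begin{thm}[{\cite[Theorem 3.9]{MMTW}}]\label{source}
Let $\pi:X\to Y$ be a factor code on an irreducible SFT of period $p$, and let $h(Z)<h(Y)$. Then $Z$ embeds through $\pi$ if and only if $Z$ is $p$-periodic and $q_{np}(Z)\le r_{np}(\pi)$ for every $n$.
\end{thm}

The mixing case is due to MacDonald \cite{M}; see also \cite{Kr3}. These results concern embeddings that lift to an irreducible SFT, and many embeddings into sofic shifts do not lift. The strongest result we know without this restriction is that of Marcus, Meyerovitch and Wu \cite{MMW}. They characterize the subshifts that embed into a \emph{near Markov} shift, that is, the image of an irreducible SFT under a code which is one-to-one off a finite set. They also show that proper embedding into such a shift is decidable when $Z$ is irreducible and sofic.

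Our first goal is to remove the finite type hypothesis from Theorem \ref{source}. In Theorem \ref{irreducible}, $X$ is any irreducible sofic shift and $Z$ is any subshift with $h(Z)<h(Y)$. The conditions are that some code $\psi:Z\to X$ exists, that $\pi\psi$ is injective on the part of $Z$ sent to the derived shift of $X$, and that the remaining periodic points of $Z$ are not too numerous. Taking $\pi$ to be the identity covers all irreducible sofic targets.

Our second goal is a finite criterion when $Z$ is sofic. Every sofic shift $Y$ has finitely many distinguished irreducible subshifts, which we call its \emph{pieces}. An embedding is \emph{strict} if its image contains no piece of positive entropy (Definition \ref{piece}). If $Y$ is irreducible with positive entropy and its derived shift is countable, then strict means proper. This includes the infinite irreducible SFTs and near Markov shifts. Theorem \ref{strict} characterizes strict embeddability of an arbitrary subshift into an arbitrary sofic shift. Our main result, Theorem \ref{main}, shows that \emph{strict embeddability is decidable for all pairs of sofic shifts}. No irreducibility or entropy assumption is made. Besides entropies and periodic points, the criterion involves a system of linear equations and inequalities over $\Z$.

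It follows that ordinary embeddability is decidable whenever no piece of $Z$ of positive entropy is conjugate to a piece of $Y$. The method also decides conjugacy of countable sofic shifts. Salo and T\"orm\"a \cite{ST2} treated Cantor--Bendixson rank $2$ and asked about higher rank, even for SFTs.

We do not decide the existence of embeddings that are not strict. Example \ref{hard} shows that this problem, even for mixing targets of larger entropy, contains the conjugacy problem for mixing SFTs, which is open \cite{J}. So the situation is the same as in Krieger's theorem, where the case left out is conjugacy.

Several tools come from earlier work. The marker method is Krieger's, and we tell markers from periodic stretches much as in \cite[Section 10.1]{LM}. The use of context classes and of transitions between periodic points to construct codes follows Krieger's work on homomorphisms and factors of sofic shifts \cite{Kr2}. Salo and T\"orm\"a \cite{ST1} combine markers with Ramsey's theorem for a similar purpose. Pieces are related to the components of \cite{T} and to the idempotents studied in \cite{CS}. The invariant of Section \ref{systems} is a nilpotent relative of shift equivalence for sofic shifts \cite{BK}.

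\section{Notation, terminology, and background}\label{background}

We follow \cite{LM}. A \emph{code} is a sliding block code, $\cB(X)$ is the language of $X$, and $h(\emptyset)=0$. A proper subshift of an irreducible sofic shift of positive entropy has smaller entropy \cite[Corollary 4.4.9]{LM}.

Let $\mathcal F$ be a set of words closed under taking subwords, and let $W$ be the subshift of points all of whose words lie in $\mathcal F$. Then
\begin{equation}\label{factorial}
\#\{u\in\mathcal F:|u|=n\}\le e^{nh(W)+o(n)}.
\end{equation}
Indeed, for each $k$, compactness shows that the subwords of length $k$ far from the ends of a word of $\mathcal F$ belong to $\cB(W)$.

Let $X$ be sofic. A word $w\in\cB(X)$ is \emph{synchronizing} if $aw,wb\in\cB(X)$ implies $awb\in\cB(X)$. For irreducible $X$, the \emph{derived shift} $\partial X$ consists of the points containing no synchronizing word. A point $x\in Q_n(X)$ is \emph{receptive} if there are synchronizing words $m_1,m_2$ with $m_1(x_{[0,n)})^km_2\in\cB(X)$ for all $k\ge1$. These points form the set $\Rec_n(X)$. A periodic point containing a synchronizing word is receptive.

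The \emph{context} of a nonempty word $u$ is $\{(a,b):aub\in\cB(X)\}$. The contexts form a finite semigroup under concatenation. The lengths of the words with a given idempotent context are closed under addition. So we can fix $P$ such that each idempotent context contains words of every large length divisible by $P$.

The \emph{type} $[u]$ of $u\in\cB(X)$ is its context together with $|u|\bmod P$. Words outside $\cB(X)$ have type $0$. The types form a finite semigroup with $[u][v]=[uv]$. We say that $t$ \emph{divides} $s$ if $s=\alpha t\beta$, where $\alpha$ or $\beta$ may be absent. By Ramsey's theorem there is $\ell_0$ such that every word of length $\ell_0$ has a subword of idempotent type.

For a type $s\ne0$, let $X_s$ be the set of points all of whose words have types dividing $s$. If $t$ divides $s$, then $X_t\subseteq X_s$.

\begin{lemma}\label{types}
Let $s\neq0$ be a type and let $\pi$ be a $1$-block code on $X$.
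\begin{enumerate}
\item $X_s$ is sofic, and it is irreducible if $s$ is idempotent.
\item Every irreducible subshift of $X_s$ lies in $X_e$ for an idempotent $e$ dividing $s$. If $X_s\ne\emptyset$, then $h(\pi X_s)=h(\pi X_e)$ for some such $e$.
\item If $X_s\neq\emptyset$, the number of words $\pi(u)$ with $[u]=s$ and $|u|=n$ is $e^{nh(\pi X_s)+o(n)}$, as $n\to\infty$ in the residue class of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin an identity to the semigroup of types. Take the left divisors $r$ of $s$ as vertices, with an edge labeled $a$ from $r$ to $r[a]$ when both are vertices. The path labels are the subwords of words of type $s$, so this graph presents $X_s$. Words of an idempotent type are closed under concatenation. This proves (1).

Let $r$ lie on a cycle, and let $e$ be an idempotent in the minimal ideal of the semigroup of types $m$ with $rm=r$. Then $e$ divides $s$. For each such $m$, the element $eme$ lies in a finite group with identity $e$, so one of its powers is $e$. Hence all path labels in the irreducible component of $r$ belong to $\cB(X_e)$. An irreducible subshift has a point in which each of its words recurs to the right, and a path presenting this point eventually stays in one component. This gives the first claim of (2). The second holds because a path visits boundedly many components.

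The upper bound in (3) follows from \eqref{factorial}. For the lower bound take $e$ from (2). Every $w\in\cB(X_e)$ extends to a word of type $e$ by adding boundedly many letters. Pad it with a word of type $e$ and use $s=\alpha e\beta$. For a suitable constant $C$, this extends every $w$ of length $n-C$ to a word of type $s$ and length $n$.
\end{proof}

\begin{defn}\label{piece}
The \emph{pieces} of $X$ are the shifts $X_e$, where $e\ne0$ is idempotent. An embedding into $X$ is \emph{strict} if its image contains no piece of positive entropy. We write $X^0$ for the union of those $X_s$ that have entropy zero.
\end{defn}

The pieces do not depend on $P$. The shift $X^0$ is sofic and countable. It consists of the points having no word of a type $s$ with $h(X_s)>0$.

Suppose that $X$ is irreducible and $w$ is synchronizing. All allowed words that begin and end with $w$ have the same context. So if $wvw$ is allowed, then $(wv)^Pw$ has type $[w]$, and therefore $X_{[w]}=X$. It follows that every piece other than $X$ lies in $\partial X$. A near Markov shift has a finite derived shift, since a point with a unique preimage in an SFT cover contains a synchronizing word.

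We use Krieger's marker lemma in the following form.

\begin{lemma}\label{marker}
Let $C$ be a clopen subset of a subshift, containing no point of least period less than $N$. There is a clopen set $F\subseteq C$ such that $F,\sigma F,\dots,\sigma^{N-1}F$ are disjoint and $C\subseteq\bigcup_{|i|<N}\sigma^iF$.
\end{lemma}

\begin{proof}
Cover $C$ by finitely many clopen subsets $U_j$, each disjoint from its first $N-1$ translates. Put $F_1=U_1$ and $F_{j+1}=F_j\cup(U_{j+1}\setminus\bigcup_{|i|<N}\sigma^iF_j)$, and take the last of these sets.
\end{proof}

The \emph{markers} of a point $z$ are the integers $i$ with $\sigma^iz\in F$.

Finally, let $\cP$ be a shift-invariant set of periodic points with least periods less than $N$, and let $D\ge8N$ be divisible by $4$. A point of $\cP$ is determined by any $2N$ consecutive coordinates. A \emph{stretch} of $z$ is a maximal interval, of length at least $D$ and possibly infinite, on which $z$ agrees with a point of $\cP$. Its \emph{core} is obtained by removing $D/4$ coordinates at each finite end. The maximal intervals disjoint from all cores are the \emph{zones} of $z$.

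Distinct stretches overlap in fewer than $2N$ coordinates, so zones have length at least $D/4$. Whether $i$ lies in a core depends only on $z_{[i-D,i+D]}$. It does lie in a core if this word occurs in a point of $\cP$.

\section{Encoding subshifts through a sofic shift}\label{encoding}

Theorems \ref{irreducible} and \ref{strict} both come from one construction, which turns a code $\psi$ into an embedding. The idea is to replace long subwords of $\psi(z)$ by words of the same type and length that record $z$. Equality of types keeps the result in $X$, without any need to lift to an SFT. Long periodic stretches cannot be cut up by markers, and for them we need the following notion.

\begin{defn}
Let $x,x'\in X$ be fixed by $\sigma^n$. We say that $x'$ \emph{can replace} $x$ at period $n$ if there are words $c,d$, possibly empty and of lengths divisible by $n$, such that
\[
[c\,x'_{[0,kn)}\,d]=[x_{[0,|c|+kn+|d|)}]\qquad\text{for all }k\ge1.
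\]
\end{defn}

\begin{prop}\label{coding}
Let $X$ be sofic, $\pi:X\to Y$ a $1$-block code, $\psi:Z\to X$ a code, and $\phi=\pi\psi$. Let $I$ be a set of nonzero types containing every nonzero multiple of its members. Let $Z_0$ be the set of $z\in Z$ such that no word of $\psi(z)$ has its type in $I$. Assume:
\begin{enumerate}
\item[(i)] $h(\phi^{-1}(\pi X_s))<h(\pi X_s)$ for all $s\in I$.
\item[(ii)] $\phi$ is injective on $Z_0$.
\item[(iii)] There is a shift-commuting map $p\mapsto\hat p$ from the periodic points of $Z\setminus Z_0$ to $X$ such that $p\mapsto\pi(\hat p)$ is injective and avoids $\phi(Z_0)$. Each orbit in its domain contains a point $p$ such that $\hat p$ can replace $\psi(p)$ at the least period of $p$.
\end{enumerate}
Then there is a code $\psi':Z\to X$ with $\pi\psi'$ injective. Moreover, if $z$ is not asymptotic to a periodic point in either direction, then $\psi(z)$ and $\psi'(z)$ belong to the same shifts $X_s$.
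\end{prop}

\begin{proof}
\emph{Step 1: Calm coordinates.} Let $r$ be a radius of $\psi$. Given $R$, call a coordinate $i$ \emph{calm} for $z$ if the type of $\psi(z)_{[i-R,i+R]}$ is not in $I$. By (ii) and compactness we can fix $R$ so that
\begin{equation}\label{calm}
\text{if $i$ is calm for $z$ and $z'$, and $\phi(z)_{[i-R,i+R]}=\phi(z')_{[i-R,i+R]}$, then $z_i=z'_i$.}
\end{equation}

\emph{Step 2: Fillers and code words.} Fix a word $u_e$ of each idempotent type $e\ne0$. The type of a long allowed word is divisible by some such $e$. So there is a word of the same type and length of the form $au_e^jwb$, where $[w]=e$ and the lengths of $a,w,b$ are bounded in terms of $X$. Fix one for each type and each large length that occurs, and call these words \emph{fillers}.

Choose $\epsilon>0$ such that the two sides of (i) differ by at least $3\epsilon$. For $s\in I$ write $s=[a_s]\,e_s\,[b_s]$, with $e_s$ idempotent and $h(\pi X_{e_s})=h(\pi X_s)$. We have $h(\phi(Z)\cap\pi X_s)<h(\pi X_{e_s})$. By Lemma \ref{types}(3), the points $\pi(v^\infty)$ with $[v]=e_s$ therefore include infinitely many orbits outside $\phi(Z)$. Choose words $v_s$ of type $e_s$ so that the orbits $O_s$ of the points $\pi(v_s^\infty)$ are distinct, lie outside $\phi(Z)$, and contain no $\pi(u_e^\infty)$.

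Take a large multiple $K$ of $P$, with $K\ge|v_s|$ for all $s$, such that:
\begin{enumerate}
\item[(K1)] No word of length $K$ from $O_s$ occurs in $\phi(Z)$, in the image of a filler, or in $O_{s'}$ for $s'\ne s$.
\item[(K2)] There is a set $E_s$ of at least $e^{K(h(\pi X_s)-\epsilon)}+1$ words of type $e_s$ and length $K$ whose images are distinct and occur in no $O_{s'}$.
\end{enumerate}
Fix $d_s\in E_s$. A \emph{code word} of type $s$ is a word
\begin{equation}\label{codeword}
a_s\;d_s\,v_s^{2T}\,d_s\;y_1\cdots y_m\;d_s\,w\,b_s,\qquad y_j\in E_s\setminus\{d_s\},\quad[w]=e_s.
\end{equation}
Here $w$ adjusts the length. For each large $L$ in the residue class of $s$ we fix $w$ and $m=L/K-O(1)$ so that the length is $L$. This can be done with $|a_s|,|b_s|,|w|\le L_1$, where $L_1$ does not depend on $T$, and we set $T=4K+3L_1$.

A \emph{record} of type $s$ and length $L$ consists of two bits and a word of length $L+2r$ in $Z$ whose $\psi$-image, of length $L$, has type $s$. By \eqref{factorial} and (i), there are at most $e^{L(h(\pi X_s)-2\epsilon)}$ of them for large $L$. At most $K$ lengths share a value of $m$. So for large $N$ we can assign to every record of type $s\in I$ and length $L\ge N$ a code word of type $s$ and length $L$, in such a way that $s$ and $y_1\cdots y_m$ determine the record. We also take $N>2R$, so large that fillers are defined from length $N$ on and that $|a_sd_sv_s^{2T}d_s|<N/2$.

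\emph{Step 3: Blocks.} Let $\cP$ be the set of periodic points of $Z\setminus Z_0$ with least period less than $N$. Choose $\ell\ge2N$ such that every word of length $\ell$ in $\psi(\cP)$ has its type in $I$. Take $D$ large compared with $\ell$, $r$ and the words $c,d$ that (iii) provides for $\cP$, and form cores and zones.

Apply Lemma \ref{marker} to the set $C$ of those $z$ for which $0$ is not calm and $z_{[-D,D]}$ does not occur in a point of $\cP$. The \emph{seeds} of a zone are the following disjoint intervals:
\begin{itemize}
\item the $\ell$ coordinates at each finite end of the zone;
\item the intervals $[i-R,i-R+N)$, for markers $i$, that lie in the rest of the zone.
\end{itemize}
On each seed, $\psi(z)$ has its type in $I$.

Remove the seeds from the zone. Shorten each remaining interval of length greater than $2D$ by $D$ at each finite end, and call the result a \emph{plain interval}. Every coordinate $i$ of a plain interval is calm. Otherwise $\sigma^iz\in C$, and a marker within $N$ of $i$ would give a seed within $2N$ of $i$.

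Now remove only the plain intervals from the zone. Cut each remaining interval at the left end of every seed except its first one, if it has a first one. We call the resulting intervals \emph{blocks}. Each block contains a seed, so it has length at least $N$ and $\psi(z)$ has its type in $I$ there. The lengths of blocks are bounded. Each finite end of a core or plain interval is adjacent to a block. The whole decomposition is determined by a local rule.

\emph{Step 4: The new code.} On a plain interval let $\psi'(z)$ equal $\psi(z)$. On a block $[i,j)$ write the code word of the record consisting of $z_{[i-r,j+r)}$ and two bits saying whether a core is adjacent on the left and on the right.

Consider a core $[i,j)$. After shifting, $z$ agrees on it with the point $p$ chosen in (iii), of least period $n$. Let $i'$ be the first multiple of $n$ with $i'\ge i+4N+|c|$. Let $j'$ be the last one with $j'\le j-4N-|d|$. Then $\psi(z)_{[i,j)}$ has the same type as
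\[
\bigl(\psi(p)_{[i,i'-|c|)}\,c\bigr)\ \hat p_{[i',j')}\ \bigl(d\,\psi(p)_{[j'+|d|,j)}\bigr).
\]
Write this word on the core, with the two bracketed words changed to fillers. At an infinite end of a core, simply continue $\hat p$. We call $[i',j')$ a \emph{replaced part}. Since $D$ is large, its length is at least $4N$.

These rules define a code. Types are preserved on blocks and finite cores, and an infinite core can be truncated far away and treated as a finite one. Hence $\psi'(z)\in X$. If $z$ has no infinite core, then arbitrarily long central words of $\psi(z)$ and $\psi'(z)$ have equal types. This gives the last assertion.

\emph{Step 5: Finding the blocks.} Let $y=\pi\psi'(z)$. A \emph{run} is an interval of length $T$ on which $y$ agrees with a point of some $O_s$. A \emph{signal} is a maximal interval of agreement with such a point, of length at least $2T$. The factor $v_s^{2T}$ of a code word lies in a signal, which we call the \emph{stamp} of the code word. By (K2) the stamp lies inside $d_sv_s^{2T}d_s$, and its offset from the start of the block depends only on $s$.

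A run that meets no replaced part lies in a stamp. Indeed, it contains none of the factors $d_s$ or $y_j$ of a code word, and by (K1) it meets a plain interval or filler in fewer than $K$ coordinates. As $T>3K+3L_1$, it must lie inside some $d_sv_s^{2T}d_s$. It then shares at least $K$ coordinates with $v_s^{2T}$, and so it lies in the stamp. Consequently a signal that meets no replaced part is a stamp.

Call an interval \emph{striped} if it has length $4N$, contains a run, and $y$ has a period $n<N$ on it. We claim that \emph{the stamps are exactly the signals that meet no striped interval}.

A signal that is not a stamp meets a replaced part. It has fewer than $K$ coordinates in each adjacent filler, so it contains a run inside the replaced part. This run lies in a striped interval.

Conversely, suppose that a striped interval, say $[0,4N)$ with period $n$, meets a stamp. Fillers have length at least $4N$, so this interval meets no replaced part. By periodicity it contains a run starting in $[N,2N)$. The run lies in a stamp $J$, of length less than $N/2$. Both $J$ and $J+n$ lie in the interior of $[0,4N)$. So $J+n$ is a signal for the same orbit $O_s$, and hence a stamp. Two blocks then start at distance $n<N$, which is impossible. This proves the claim.

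Thus $y$ determines the stamps, and with them the type and starting point of every block. Reading $y$ in steps of length $K$ up to the closing $\pi(d_s)$ gives $y_1\cdots y_m$, and hence the record.

\emph{Step 6: Injectivity.} Let $z$ and $z'$ have the same image. They have the same blocks with the same records, so they agree on the blocks.

Suppose there is a block. The bits show that $z$ and $z'$ have the same cores and plain intervals. On a core, $z$ is determined by the $2N$ nearest coordinates of an adjacent block. On a plain interval and its adjacent blocks we have $\phi(z)=\phi(z')$, so \eqref{calm} applies. Hence $z=z'$.

Suppose there is no block. Then each of $z,z'$ either belongs to $\cP$ or consists of one plain interval. If they are of the same kind, use (iii) or \eqref{calm}. Otherwise, say $z\in\cP$ has period $n<N$, while $z'\notin\cP$ is calm everywhere and $\phi(z')=\pi(\hat z)$. By \eqref{calm}, $\sigma^nz'=z'$. Since $z'\notin\cP$, we get $z'\in Z_0$, contrary to (iii).
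\end{proof}

We can now extend Theorem \ref{source}. Put $R_n(\pi)=Q_n(Y)\cap\pi(\Rec_n(X))$.

\begin{thm}\label{irreducible}
Let $\pi:X\to Y$ be a factor code on an irreducible sofic shift, and let $Z$ be a subshift with $h(Z)<h(Y)$. Then $Z$ embeds through $\pi$ if and only if there is a code $\psi:Z\to X$ such that, with $Z_0=\psi^{-1}(\partial X)$,
\begin{enumerate}
\item[(a)] $\pi\psi$ is injective on $Z_0$, and
\item[(b)] $q_n(Z)-q_n(Z_0)\le\#\bigl(R_n(\pi)\setminus\pi\psi(Z_0)\bigr)$ for every $n$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\pi\psi$ is injective, then (a) holds. For $p\in Q_n(Z)\setminus Z_0$ the point $\psi(p)$ contains a synchronizing word and so is receptive. This gives (b).

For the converse, pass to a higher block presentation so that $\pi$ is a $1$-block code. Let $I$ be the set of types of synchronizing words. Since $X_s=X$ for $s\in I$, conditions (i) and (ii) of Proposition \ref{coding} hold. By (b), condition (iii) follows from this claim: if $u^\infty$ contains a synchronizing word, $|u|=n$, and $x'\in\Rec_n(X)$, then some shift of $x'$ can replace $u^\infty$ at period $n$.

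Let $w$ be a synchronizing power of $u$, and let $v=x'_{[0,n)}$. By receptivity and irreducibility there are words $a,b$ such that $wav^kbw$ is allowed for all $k\ge1$. Write $v=v_1v_2$ with $n$ dividing $|av_1|$, and put
\[
c=wav_1,\qquad d=v_2bw\,(avbw)^{n-1}.
\]
Both lengths are divisible by $n$. The word $c(v_2v_1)^kd$ is allowed, and it begins and ends with $w$. So it has the same type as the power of $u$ of the same length.
\end{proof}

\begin{remark}
If $X$ is an SFT of period $p$, then $\partial X=\emptyset$ and $\#R_n(\pi)=r_n(\pi)$. Given (b), a code $Z\to X$ exists exactly when $Z$ is $p$-periodic, by Krieger's theorem in the form of \cite[Proposition 3.7]{MMTW}. So we recover Theorem \ref{source}.
\end{remark}

For strict embeddings the target may be reducible, and injectivity is needed only over a countable set.

\begin{thm}\label{strict}
A subshift $Z$ embeds strictly into a sofic shift $Y$ if and only if there is a code $\psi:Z\to Y$ such that
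\begin{enumerate}
\item[(a)] $h(\psi^{-1}Y_s)<h(Y_s)$ whenever $h(Y_s)>0$,
\item[(b)] $\psi$ is injective on $Z_0=\psi^{-1}(Y^0)$, and
\item[(c)] condition (iii) of Proposition \ref{coding} holds, with $\pi$ the identity.
\end{enumerate}
\end{thm}

\begin{proof}
A strict embedding $\psi$ satisfies (b), and it satisfies (c) with $\hat p=\psi(p)$. If $\psi(Z)\cap Y_s$ has positive entropy, take an ergodic measure of maximal entropy on it. Its support is irreducible, so it lies in a piece $Y_e\subseteq Y_s$. The support is not all of $Y_e$, by strictness. This gives (a).

Conversely, Proposition \ref{coding} with $I=\{s:h(Y_s)>0\}$ gives an embedding $\psi'$. Suppose its image contains a piece $Y_e$ of positive entropy. Points that are not asymptotic to periodic points are dense in $\psi'^{-1}(Y_e)$. Hence $\psi'^{-1}(Y_e)\subseteq\psi^{-1}(Y_e)$, which contradicts (a).
\end{proof}

\section{Countable systems of transitions}\label{systems}

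Condition (b) of Theorem \ref{strict} is a matching problem between infinite sets, and there is no spare entropy to help with it. In this section we classify the relevant countable objects by one element of a nilpotent ring. This will turn the matching problem into linear algebra.

Fix a finite set $\Pi$ with a permutation $\sigma$. A \emph{palette} is a finite nilpotent semigroup $\cC$ with zero, together with an automorphism $\sigma$. Its nonzero elements are called \emph{colors}. Each color has a \emph{source} and a \emph{target} in $\Pi$, and these commute with $\sigma$. If $cc'\ne0$, we require that the target of $c$ is the source of $c'$, and that $cc'$ has the source of $c$ and the target of $c'$. A color is \emph{indecomposable} if it is not a product. It is \emph{terminal} if its product with every color, on either side, is $0$.

Realize $\Pi$ as a set of periodic points in a full shift. A \emph{transition} from $p$ to $q$ is a nonperiodic point $x$ that is left asymptotic to $p$ and right asymptotic to $q$. Let $\lambda_0(x)$ be the first coordinate where $x$ differs from $p$, and $\rho_0(x)$ the last where it differs from $q$.

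A \emph{gap} of $x$ is a finite maximal interval on which $x$ agrees with a point $q'\in\Pi$. We only consider gaps that are long compared with the periods in $\Pi$. At such a gap we write $x=x'*x''$. Here $x'$ follows $x$ up to the gap and then stays equal to $q'$, and $x''$ is defined symmetrically. The gaps of $x'*x''$ are those of $x'$, those of $x''$, and the interval between $\rho_0(x')$ and $\lambda_0(x'')$.

\begin{defn}
A \emph{$\cC$-system} is a shift-commuting map $\kappa$ from transitions to $\cC$, where a color $\kappa(x)$ has the same source and target as $x$, such that for some \emph{threshold} $d$:
\begin{enumerate}
\item $\kappa(x'*x'')=\kappa(x')\kappa(x'')$ whenever the gap has length at least $d$;
\item the set $T=\{x:\kappa(x)\ne0\}$ has only finitely many orbits with no gap of length at least $d$.
\end{enumerate}
We denote the system by $T$, and call the points in (2) its \emph{atoms}. The system is \emph{full} if every color occurs. An \emph{isomorphism} is a shift-commuting, color-preserving bijection $\theta:T\to T'$ such that $\theta(x'*x'')=\theta x'*\theta x''$ for all sufficiently long gaps.
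\end{defn}

Every point of $T$ is uniquely a product of atoms, and by nilpotency their number is bounded. So every larger $d$ is also a threshold. Points of $\Pi$ that are not sources or targets of colors can be added or dropped freely. An isomorphism is computed atom by atom. Hence it changes $\lambda_0$ and $\rho_0$ by bounded amounts, and its inverse is an isomorphism.

Let $\Lambda=\Lambda(\cC)$ be the ring with the colors as a $\Z$-basis. It is nilpotent, so $1+\Lambda$ is a group. Write $A^\sigma=\sigma^{-1}(A)$, and write
\[
A'\sim A\quad\text{if}\quad A'=RA(R^\sigma)^{-1}\text{ for some }R\in1+\Lambda.
\]
For a $\sigma$-orbit $O$ of colors, let $|A|_O$ be the sum of the coefficients of $A$ on $O$. We call $A$ \emph{positive} if $|A|_O\ge1$ for every indecomposable orbit $O$. Positivity is invariant under $\sim$, because $RA(R^\sigma)^{-1}\equiv A+R-R^\sigma$ modulo $\Lambda^2$.

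A \emph{left end} on $T$ is a function $\lambda:T\to\Z$ such that $\lambda(\sigma x)=\lambda(x)-1$, and $\lambda(x'*x'')=\lambda(x')$ for all sufficiently long gaps. A \emph{right end} $\rho$ satisfies $\rho(\sigma x)=\rho(x)-1$, and $\rho(x'*x'')=\rho(x'')$ for such gaps. They differ from $\lambda_0$ and $\rho_0$ by bounded amounts. Given $\rho$, we have the finite sums
\[
g_\lambda(j)=1+\sum_{x\in T:\ \lambda(x)\ge0,\ \rho(x)\le j}\kappa(x)\ \in\ 1+\Lambda .
\]

\begin{lemma}\label{ratio}
For any left ends $\lambda,\lambda'$ there is a unique $R(\lambda',\lambda)\in1+\Lambda$ such that $g_{\lambda'}(j)=R(\lambda',\lambda)g_\lambda(j)$ for every right end $\rho$ and all large $j$. For $\lambda=\lambda_0-1$ and $\lambda'=\lambda_0$, it can be computed from the atoms.
\end{lemma}

\begin{proof}
Take a threshold $d$ that also works for $\lambda,\lambda',\rho$. Sort the points of $T$ by their first atom $a$. If $\rho(a)\le j$, the colors of the points with first atom $a$ and right end at most $j$ add up to $\kappa(a)g_{\lambda_0-i(a)}(j)$, where $i(a)=\rho_0(a)+d+1$. So for large $j$,
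\[
g_{\lambda'}(j)=g_\lambda(j)+\sum_a\pm\kappa(a)\,g_{\lambda_0-i(a)}(j).
\]
The sum is over the finitely many atoms at which exactly one of $\lambda,\lambda'$ is nonnegative.

Apply the same identity to each $\lambda_0-i(a)$ in place of $\lambda'$, and repeat. By nilpotency the process stops, and it gives a coefficient $R(\lambda',\lambda)$ independent of $j$. This coefficient is unique because $g_\lambda(j)$ is invertible. It does not depend on $\rho$, since one $d$ can serve for any two right ends.
\end{proof}

Define the invariant of $T$ by
\[
A(T)=R(\lambda_0,\lambda_0-1).
\]
For an isomorphism $\theta:T\to T'$ put $R(\theta)=R(\lambda_0\circ\theta,\lambda_0)$. Since $g_{\lambda-1}(j)=g_\lambda(j-1)^\sigma$, we have $R(\lambda'-1,\lambda-1)=R(\lambda',\lambda)^\sigma$. Therefore
\begin{equation}\label{invariance}
A(T')=R(\theta)\,A(T)\,(R(\theta)^\sigma)^{-1}.
\end{equation}

We record three consequences of the definitions.
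\begin{enumerate}
\item[(A1)] Composing $\kappa$ with a homomorphism of palettes gives a system. Its sums $g$, and hence its elements $R$ and $A$, are the images of the original ones.
\item[(A2)] If $O$ is a terminal orbit, adding to $T$ one orbit of transitions with colors in $O$ adds one element of $O$ to $A(T)$. This element is the color of the new point with $\lambda_0=0$.
\item[(A3)] If $O$ is indecomposable, $|A(T)|_O$ is the number of orbits in $T$ with colors in $O$. Hence $T$ is full if and only if $A(T)$ is positive.
\end{enumerate}
For (A3), send all colors outside $O$ to $0$ and use (A1) and (A2). Then note that every color is a product of indecomposable ones.

\begin{lemma}\label{classify}
Let $T,T'$ be full $\cC$-systems with $A(T')=RA(T)(R^\sigma)^{-1}$, where $R\in1+\Lambda$. Then there is an isomorphism $\theta:T\to T'$ with $R(\theta)=R$.
\end{lemma}

\begin{proof}
We use induction on the number of colors. If there are any, there is a terminal orbit $O$. Let a bar denote the result of identifying $O$ with $0$. By induction there is an isomorphism $\theta:\bar T\to\bar T'$ with $R(\theta)=\bar R$.

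Take $d$ large. If $x=x'*x''$ has its color in $O$ and the gap has length at least $d$, put $\theta x=\theta x'*\theta x''$. This is defined because $\theta$ moves ends by bounded amounts. It does not depend on the chosen gap, since it is the product of the images of the atoms of $x$. The same construction applies to $\theta^{-1}$. So we obtain an isomorphism $\theta:T_1\to T_1'$, where $T_1$ and $T_1'$ arise from $T$ and $T'$ by deleting finitely many orbits with colors in $O$, say $m$ and $m'$.

For this isomorphism $R(\theta)=R+E$ with $E\in\Z O$. Elements of $\Z O$ annihilate $\Lambda$, so \eqref{invariance} gives
\[
A(T_1')=A(T')-\bigl(A(T)-A(T_1)\bigr)+E-E^\sigma .
\]
Take coefficient sums on $O$. By (A2), we get $m'=m$. Each deleted orbit contains points of every color in $O$, so we can match the deleted orbits and extend $\theta$ to an isomorphism $T\to T'$.

Again $R(\theta)=R+E$ for some $E\in\Z O$, and now \eqref{invariance} gives $E=E^\sigma$. Thus $E=k\sum_{c\in O}c$ for an integer $k$. By fullness, $T$ has an orbit with colors in $O$. On this orbit replace $\theta$ by $\theta\circ\sigma^{k\#O}$. This preserves colors and subtracts $E$ from $R(\theta)$.
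\end{proof}

\begin{lemma}\label{realize}
For every positive $A\in1+\Lambda$ there is a full $\cC$-system $T$ with $A(T)\sim A$.
\end{lemma}

\begin{proof}
Use the same induction and notation. There is a full system $\bar T$ with $A(\bar T)\sim\bar A$. After changing $A$ within its class, we may assume $A(\bar T)=\bar A$. Give each product of atoms of $\bar T$ the product of their colors in $\cC$. This defines a $\cC$-system $T$ with $A-A(T)\in\Z O$. Put $m=|A-A(T)|_O$.

If $O$ is indecomposable, then $T$ has no colors in $O$ and $m\ge1$. Otherwise $T$ has infinitely many orbits with colors in $O$. So we can either add $m$ such orbits or delete $-m$ of them. A new orbit is made by placing a new symbol between the source and the target of a color in $O$.

By (A2), $A-A(T)$ now has coefficient sum zero, so it equals $E-E^\sigma$ for some $E\in\Z O$. Taking $R=1+E$ shows that $A\sim A(T)$. The system is full by (A3).
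\end{proof}

\section{Embedding one sofic shift into another}\label{sofic}

We now describe finite data from which a code as in Theorem \ref{strict} can be built. The data say which kinds of transitions of $Z$ may be sent to which kinds of transitions of $Y$. Entropy inequalities handle the kinds that are exponentially numerous, and Section \ref{systems} handles the rest.

\subsection{Colors of transitions}

Let $X$ be sofic. Let $x$ be a point over its alphabet that is left asymptotic to a periodic point $p$ and right asymptotic to a periodic point $q$. For $i,j\in\Z$, the type of $x_{[i-m!,\,j+m!)}$ is constant for large $m$, and we denote it by $\st{x}_{i,j}$. It is nonzero exactly when $x\in X$. It equals $[x_{[i,j)}]$ if $x$ agrees with $p$ until far to the right of $i$, and with $q$ from far to the left of $j$.

Lengthening a long periodic stretch by a multiple of a large factorial does not change a type. Hence
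\begin{equation}\label{product}
\st{x}_{i,j}=\st{p}_{i,0}\st{x}_{0,0}\st{q}_{0,j},\qquad
\st{x'*x''}_{i,k}=\st{x'}_{i,j}\st{x''}_{j,k},
\end{equation}
the latter for sufficiently long gaps.

The \emph{color} of a transition $x\in X$ is $\kappa(x)=(p,\st{x}_{0,0},q)$. Its \emph{entropy} $h(\kappa(x))$ is the entropy of $X_s$ for $s=\st{x}_{0,0}$, or equivalently for any $s=\st{x}_{i,j}$. Colors are multiplied by $(p,s,q)(q,s',q')=(p,ss',q')$. The product is $0$ if the endpoints do not match or if $ss'=0$. By \eqref{product}, $\sigma$ acts on colors, and $\sigma^{m!}$ fixes a given color for large $m$. So a nonzero product $\kappa(x')\kappa(x'')$ is the color of $x'*\sigma^{-m!}x''$ for large $m$.

Let $\Pi_X$ be the finite set of periodic points of $X^0$, and let $T_X=X^0\setminus\Pi_X$. Let $\cC_X$ consist of $0$ and the colors of entropy zero. In $\cC_X$, products of positive entropy are set equal to $0$.

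\begin{lemma}\label{rigid}
$\cC_X$ is a palette and $T_X$ is a full $\cC_X$-system.
\end{lemma}

\begin{proof}
The irreducible components of a right-resolving presentation of $X^0$ are cycles. So each point of $X^0$ consists of boundedly many periodic stretches and boundedly many other symbols. Thus $T_X$ is the set of transitions whose colors have entropy zero, and it has finitely many orbits of atoms. Multiplicativity is \eqref{product}.

It remains to prove nilpotency. In a very long nonzero product two initial subproducts coincide. This gives a color $c=(p,s,q)$ in $\cC_X$ with $c\,\kappa(x)=c$ for a transition $x$ from $q$ to $q$. For large $m$ the words $x_{[-m!,m!)}$ and $q_{[-m!,m!)}$ are different, and right multiplication by either type fixes $s$. All their concatenations then lie in $X_s$, contradicting $h(X_s)=0$.
\end{proof}

We write $A_X=A(T_X)$.

\subsection{Schemes}

Fix sofic shifts $Z$ and $Y$. Let $N$ exceed the least periods of the points in $\Pi_Z$. Let $\cP$ be the set of all periodic points of $Z$ with least period less than $N$.

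\begin{defn}\label{scheme}
A \emph{scheme of order $N$} consists of:
\begin{itemize}
\item a shift-commuting injection $\iota:\cP\to Y$;
\item a $\sigma$-invariant set $\tau$ of pairs $(c,c')$, where $c$ is the color of a transition in $Z$ from $p\in\cP$ to $q\in\cP$, and $c'$ is the color of a transition in $Y$ from $\iota p$ to $\iota q$;
\item a $\sigma$-invariant subsemigroup $\cC\subseteq\cC_Z\times\cC_Y$ containing $(0,0)$, such that the projections $\pr_Z$ and $\pr_Y$ are onto.
\end{itemize}
We call $c'$ a \emph{partner} of $c$ if $(c,c')\in\tau$, and we require the following.
\begin{enumerate}
\item[(S1)] Every color $c$ as above has a partner. If $c_1',c_2'$ are partners of $c_1,c_2$ and $c_1c_2\ne0$, then $c_1'c_2'$ is a partner of $c_1c_2$.
\item[(S2)] If $h(c)>0$, then $c$ has a partner $c'$ with $h(c')>h(c)$.
\item[(S3)] Let $(c,c')\in\cC$ with $c\ne0$. If $c'\ne0$, then $c'$ is a partner of $c$. If $c'=0$, then $c$ has a partner of positive entropy.
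\item[(S4)] There are $B,W\in1+\Lambda(\cC)$ such that
\[
\pr_Z(B)=\pr_Z(W)\,A_Z,\qquad \pr_Y(B)=A_Y\,\pr_Y(W)^\sigma,
\]
and $|B-W|_O\ge1$ for every indecomposable orbit $O$ of $\cC$.
\end{enumerate}
\end{defn}

We identify $p$ with $\iota p$. By (S3), $\cC$ is then a palette over $\iota(\Pi_Z)\cup\Pi_Y$. Condition (S4) is linear in the integer coefficients of $B$ and $W$. The substitution $B=AW^\sigma$ shows that it is equivalent to
\begin{equation}\label{joint}
\text{there is a positive $A\in1+\Lambda(\cC)$ with $\pr_ZA\sim A_Z$ and $\pr_YA=A_Y$.}
\end{equation}
Here we use that $|A|_O=|B-W|_O$ for indecomposable $O$, and that every element of $1+\Lambda(\cC_Z)$ has the form $\pr_Z(W)$.

\begin{lemma}\label{necessary}
Suppose that an embedding $\phi:Z\to Y$ maps no piece of $Z$ of positive entropy onto a piece of $Y$. Then there is a scheme of every order $N$ as above.
\end{lemma}

\begin{proof}
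Let $\iota=\phi|_\cP$. Let $\tau$ consist of the pairs $(\kappa(z),\kappa(\phi z))$, for transitions $z\in Z$ between points of $\cP$. Since $\phi(z'*z'')=\phi z'*\phi z''$ for long gaps, (S1) holds.

For (S2), let $c=(p,t,q)$ have positive entropy. Choose an idempotent $e$ dividing $t$ with $h(Z_e)=h(c)$. Every word of $Z_e$ lies in a word of type $t$, whose length may be taken to be a large factorial. Placing such a word between $p$ and $q$ shows that every word of $Z_e$ occurs in a transition of color $c$. As $c$ has finitely many partners, one of them, $c'=(\iota p,s,\iota q)$, satisfies $\phi(Z_e)\subseteq Y_s$. By Lemma \ref{types}(2), $\phi(Z_e)$ lies in a piece $Y_f\subseteq Y_s$. The inclusion is proper by hypothesis, so $h(c)<h(Y_f)\le h(c')$.

Give $\phi(T_Z)$ the colors of $T_Z$. Both $\phi$ and its inverse on $\phi(Z^0)$ are codes, so they carry long gaps to long gaps and commute with $*$ at such gaps. Thus $\phi(T_Z)$ is a $\cC_Z$-system isomorphic to $T_Z$.

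Color each point of $\Gamma=\phi(T_Z)\cup T_Y$ by the pair of its colors in these two systems, using $0$ for a system to which it does not belong. The pairs that occur form, with $(0,0)$, a subsemigroup $\cC$ that satisfies (S3) and projects onto both factors. Moreover $\Gamma$ is a full $\cC$-system. By (A1), (A3) and \eqref{invariance}, $A=A(\Gamma)$ satisfies \eqref{joint}.
\end{proof}

\begin{lemma}\label{sufficient}
There is $N_0$, depending only on $Z$ and $Y$, such that a scheme of order $N\ge N_0$ yields a strict embedding of $Z$ into $Y$.
\end{lemma}

\begin{proof}
We construct a code that satisfies the conditions of Theorem \ref{strict}.

\emph{Step 1: Constants.} Let $4\epsilon>0$ be a lower bound for the positive numbers among $h(Y_s)$ and $h(Y_s)-h(Z_t)$, where $s,t$ range over the nonzero types. Let $\ell_0$ be the Ramsey constant of $Z$ from Section \ref{background}, and let $M_1$ be the number of types of $Y$. Choose $N_0\ge4\ell_0$, larger than the least periods in $\Pi_Z$, such that the following hold for all $L\ge N_0/2$.
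\begin{enumerate}
\item[(N1)] If $h(Y_s)>0$, at most $e^{L(h(Y_s)-3\epsilon)}$ words of length $L$ in $Z$ either have a type $t$ with $h(Z_t)\le h(Y_s)-4\epsilon$ or occur in a point of period at most $\ell_0$.
\item[(N2)] If $Y_s\ne\emptyset$ and $L$ is in the residue class of $s$, there is a word of type $s$ and length $L$. If also $h(Y_s)>0$, more than $M_1Le^{L(h(Y_s)-2\epsilon)}$ of these words are not proper powers.
\item[(N3)] $\sum_{L'\ge N_0/2}2e^{-\epsilon L'}\le1$.
\end{enumerate}
This is possible by \eqref{factorial} and Lemma \ref{types}(3). For (N2), note that at most $e^{Lh(Y_s)/2+o(L)}$ of the words are proper powers.

\emph{Step 2: The countable part.} Fix a scheme of order $N\ge N_0$. By \eqref{joint} and Lemma \ref{realize}, there is a full $\cC$-system $\Gamma$ with $\pr_ZA(\Gamma)\sim A_Z$ and $\pr_YA(\Gamma)\sim A_Y$. Let $\Gamma_Z$ and $\Gamma_Y$ be the sets of points whose first, respectively second, color coordinate is nonzero. They are full systems over $\cC_Z$ and $\cC_Y$. Lemma \ref{classify} gives isomorphisms
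\[
\theta_Z:T_Z\to\Gamma_Z,\qquad\theta_Y:\Gamma_Y\to T_Y.
\]
Call $x\in T_Z$ \emph{matched} if $\theta_Zx\in\Gamma_Y$, and in that case put $\theta x=\theta_Y\theta_Zx$. By (S3), $\kappa(\theta x)$ is a partner of $\kappa(x)$. By (S2) and (S3), the color of any other transition between points of $\cP$ has a partner of positive entropy.

\emph{Step 3: Segments and anchors.} Take $D$ large compared with $N$, the thresholds of all systems and isomorphisms above, and the amounts by which the isomorphisms move ends. We also require $\#\cP\le e^{\epsilon D/2}$, and that $D/8$ counts as ``far'' in the description of $\st{x}_{i,j}$ for endpoints in $\cP$ or $\iota(\cP)$. Form the cores and zones of $z\in Z$ with respect to $\cP$.

Choose $M$ such that every product of $M$ elements of $\cC_Y$ is $0$. Call a zone \emph{short} if its length is at most $(M+1)(2D+4N)$, and \emph{long} otherwise. A short zone forms a single \emph{block}.

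To divide the long zones, apply Lemma \ref{marker} to the set of $z$ such that $z_{[-D,D]}$ does not occur in a point of $\cP$. Every coordinate of a zone is within $N$ of a marker. For each marker $i$ in a long zone, at distance at least $N$ from its ends, choose the first subword of $z_{[i,i+\ell_0)}$ of idempotent type. Cut just after this subword. These \emph{inner cuts} divide the zone into blocks of lengths between $N/2$ and $4N$.

Blocks and cores are called \emph{segments}. Each cut $i$ between segments gets an \emph{anchor} $v_i\in\cP$. At the end of a core, the anchor is the periodic point of that core. At an inner cut, it is the point obtained by repeating the chosen idempotent subword in place, which has period at most $\ell_0$. In either case a word of $z$ adjacent to $i$, inside one segment, has the idempotent type $e_i=\st{v_i}_{i,i}$.

For a segment $S=[i,j)$, let $x_S$ equal $v_i$ to the left of $S$, $z$ on $S$, and $v_j$ to the right of $S$. For a core, this is its periodic point. Then
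\[
\st{x_S}_{i,j}=e_i\,[z_{[i,j)}]\,e_j.
\]
Inserting $e_i$ at the cut $i$ does not change the type of a long word of $z$. So the product of the types $\st{x_S}_{i,j}$ over consecutive segments is nonzero. In particular $x_S\in Z$. By \eqref{product}, the product of the colors of the nonperiodic $x_S$ among consecutive segments is also nonzero.

\emph{Step 4: The code.} Choose points $y_S\in Y$, compatibly with the shift, as follows.
\begin{itemize}
\item If $x_S$ is periodic, let $y_S=\iota x_S$.
\item If $S$ is a short zone and $x_S$ is matched, let $y_S=\theta x_S$.
\item Otherwise let $y_S$ be a transition whose color is a partner of $\kappa(x_S)$ of largest entropy.
\end{itemize}
On cores and on matched short zones, let $\psi(z)$ equal $y_S$. On any other segment $S=[i,j)$, write a word of length $j-i$ and type $\st{y_S}_{i,j}$, which exists by (N2). All choices are made to depend only on $x_S$ and $S$. The rule is local, so $\psi$ is a code, and $\psi|_\cP=\iota$.

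On every finite segment, $\psi(z)$ has type $\st{y_S}_{i,j}$. For cores and matched zones this holds because $D$ is large. By (S1), the product of the colors of consecutive nonperiodic $y_S$ is nonzero. By \eqref{product}, the corresponding product of types is nonzero too. Infinite cores can be truncated far away. Hence $\psi(z)\in Y$.

\emph{Step 5: Condition (b).} Let $\psi(z)\in Y^0$. Every nonperiodic $y_S$ then has its color in $\cC_Y$, and the product of these colors is nonzero in $\cC_Y$. So fewer than $M$ of the $x_S$ are nonperiodic.

On consecutive blocks with periodic $x_S$, the point $z$ agrees with a single point of $\cP$. Their total length is thus at most $2D$. It follows that $z$ has no long zone. For a short zone $x_S$ is nonperiodic, and it must be matched, since otherwise $\kappa(y_S)$ would have positive entropy. Thus either $z\in\cP$ and $\psi(z)=\iota z$, or
\[
z=x_1*\dots*x_k,\qquad\psi(z)=\theta x_1*\dots*\theta x_k,
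\]
with all $x_l$ matched. In the second case $\psi(z)$ is not periodic.

It remains to recover $z$ from $\psi(z)$ in the second case. Put $\gamma=\theta_Zx_1*\dots*\theta_Zx_k$. The second coordinate of its color is $\kappa(\psi z)\ne0$. So $\gamma\in\Gamma_Y$ and $\theta_Y\gamma=\psi(z)$, which determines $\gamma$. Factor $\gamma$ into atoms, using a threshold fixed before $D$ that also works for $\theta_Z^{-1}$. These are the atoms of the points $\theta_Zx_l$, in order. So $z$ is the product of their images under $\theta_Z^{-1}$. This proves (b). It also shows that the periodic points of $Z_0$ lie in $\cP$, and those of $\psi(Z_0)$ lie in $\iota(\cP)$.

\emph{Step 6: Condition (a).} Let $\eta=h(Y_s)>0$ and $\psi(z)\in Y_s$. Consider a segment $S$ of finite length $L$.

If $x_S$ is nonperiodic, then $h(\kappa(y_S))\le\eta$. By (S2) and the choice of $y_S$, the number $h(\kappa(x_S))$ is either zero or smaller than $h(\kappa(y_S))$. So the word of $z$ on $S$ has a type $t$ with $h(Z_t)\le\eta-4\epsilon$. If $x_S$ is periodic and $S$ is a block, then $S$ has an inner cut, and $x_S$ has period at most $\ell_0$. If $S$ is a core, there are at most $\#\cP\le e^{\epsilon L}$ possible words on it.

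By (N1) there are thus at most $2e^{L(\eta-3\epsilon)}$ possible words on a segment of length $L$. By (N3) and induction on $n$,
\begin{equation}\label{count}
\text{at most $e^{n(\eta-2\epsilon)}$ words of length $n$ are concatenations of such words.}
\end{equation}
Every word of $\psi^{-1}(Y_s)$ is such a concatenation, apart from a prefix and a suffix that each have bounded length or occur in a point of $\cP$. Hence $h(\psi^{-1}Y_s)\le\eta-2\epsilon$.

\emph{Step 7: Condition (c).} For $p\in\cP\setminus Z_0$ take $\hat p=\iota p$. Now let $n\ge N$. In each orbit of $Q_n(Z)$ choose a point $p$ with a cut at $0$. Put $u=\psi(p)_{[0,n)}$ and $s=[u^{m!+1}]$, with $m$ large. Then $\psi(p)\in Y_s$, and $h(Y_s)>0$ because $p\notin Z_0$.

If $u'$ has length $n$ and type $s$, then $[u^{m!}u'^k]=[u^{m!+k}]$ for all $k\ge1$. So $u'^\infty$ lies in $Y$ and can replace $\psi(p)$ at period $n$. By (N2), these points $u'^\infty$ include more than $M_1e^{n(h(Y_s)-2\epsilon)}$ orbits of least period $n$. By \eqref{count}, at most $e^{n(h(Y_s)-2\epsilon)}$ orbits of $Q_n(Z)$ give the type $s$.

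Treating the types in order of increasing $h(Y_s)$, we can therefore choose the points $\hat p$ in distinct orbits of least period $n$. As $n\ge N$, they avoid $\iota(\cP)$ and $\psi(Z_0)$. This proves (c).
\end{proof}

\subsection{The main result on embeddings of sofic shifts}

\begin{thm}\label{main}
For sofic shifts $Z$ and $Y$ the following are equivalent.
\begin{enumerate}
\item[(a)] $Z$ embeds strictly into $Y$.
\item[(b)] Some embedding of $Z$ into $Y$ maps no piece of positive entropy onto a piece of $Y$.
\item[(c)] There is a scheme of order $N$ for every $N$ exceeding the least periods in $\Pi_Z$.
\end{enumerate}
There is an algorithm which, given labeled graphs presenting $Z$ and $Y$, decides whether these conditions hold.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Lemmas \ref{necessary} and \ref{sufficient} give (b) $\Rightarrow$ (c) $\Rightarrow$ (a).

For a given $N$, we can decide whether a scheme of order $N$ exists. The types and the shifts $Z_t,Y_s$ are computable. Their entropies are logarithms of algebraic numbers, which can be compared. Choose $Q$ divisible by all relevant periods, such that $p_{[0,Q)}$ has idempotent type for every relevant periodic point $p$. Up to powers of $\sigma^Q$, a transition is then given by its endpoints and a word of length divisible by $Q$ placed between them. Its color is read off from the type of that word. So the colors, and the atoms of $T_Z$ and $T_Y$, can be listed by operations on regular languages. Lemma \ref{ratio} then gives $A_Z$ and $A_Y$. There are finitely many candidates $(\iota,\tau,\cC)$. For each, (S1)--(S3) are finite checks. Condition (S4) asks for an integer solution of finitely many linear equations and inequalities, which is decidable \cite{S}.

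We can also decide whether a given block map is a strict embedding. This amounts to testing inclusions between sofic shifts, with injectivity tested on the fiber product of the map with itself.

Search in parallel for a strict embedding and for an order $N$ with no scheme. By the equivalence of (a) and (c), exactly one of the two searches succeeds.
\end{proof}

\begin{cor}
The algorithm decides whether $Z$ embeds into $Y$ whenever no piece of $Z$ of positive entropy is conjugate to a piece of $Y$. This holds in each of the following cases.
\begin{enumerate}
\item No piece of $Z$ has the same positive entropy as a piece of $Y$.
\item $Y$ is irreducible, $\partial Y$ is countable, and $h(Z)<h(Y)$.
\item $Z$ or $Y$ is countable.
\end{enumerate}
\end{cor}

\begin{proof}
Under the hypothesis, every embedding satisfies (b) of Theorem \ref{main}. Cases (2) and (3) are instances of (1), since every piece of an irreducible $Y$ other than $Y$ lies in $\partial Y$.
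\end{proof}

\begin{cor}
Conjugacy of countable sofic shifts is decidable.
\end{cor}

\begin{proof}
Here $Z=\Pi_Z\cup T_Z$ and $Y=\Pi_Y\cup T_Y$. By the proof of Lemma \ref{necessary}, a conjugacy gives a shift-commuting bijection $\iota:\Pi_Z\to\Pi_Y$ and a semigroup $\cC$ as in Definition \ref{scheme} satisfying (S4). Moreover, each color of $\cC$ has two nonzero coordinates, whose endpoints correspond under $\iota$. The existence of such data is decidable as above.

Conversely, given such data, Step 2 of the proof of Lemma \ref{sufficient} has $\Gamma_Z=\Gamma_Y$. So $\theta:T_Z\to T_Y$ is a bijection which, like its inverse, is computed atom by atom. Together with $\iota$ it is a conjugacy.
\end{proof}

Our last example shows what it would take to drop strictness. It adapts the familiar argument for the even shift; compare \cite[Section 1]{MMW} and \cite[Example 3.1]{B}.

\begin{example}\label{hard}
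Let $V$ and $W$ be mixing SFTs of equal positive entropy. Let $n$ be the period of a periodic point of $V$, and take $k>n$. Add a symbol $\#$ to the alphabet of $W$. Let $Y$ be the closure of the set of points
\[
\cdots\#w_{-1}\#w_0\#w_1\#\cdots,
\]
where each $w_i\in\cB(W)$ has length a positive multiple of $k$. This shift is sofic. It is mixing because $k+1$ and $2k+1$ are coprime. It contains $W$ properly, so $h(V)<h(Y)$.

We claim that $V$ embeds into $Y$ if and only if $V$ is conjugate to $W$. One direction is clear. For the other, the image of an embedding is an irreducible SFT containing a point $u^\infty$ with $|u|=n$, and $u$ cannot contain $\#$. Suppose that $\#$ occurs in the image. Then there are words $a,b$ without $\#$ such that $\#au^jb\#$ occurs in the image for all large $j$. This forces $k$ to divide $n$, which is false. So the image lies in $W$, and it equals $W$ because the entropies agree.

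An algorithm for unrestricted embedding into mixing sofic shifts of larger entropy would therefore decide conjugacy of mixing SFTs.
\end{example}

\begin{thebibliography}{MMTW}

\bibitem[B]{B} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 541--557.

\bibitem[BK]{BK} M. Boyle and W. Krieger, \emph{Almost Markov and shift equivalent sofic systems}, Lecture Notes in Math. \textbf{1342}, Springer, 1988, 33--93.

\bibitem[CS]{CS} A. Costa and B. Steinberg, \emph{A categorical invariant of flow equivalence of shifts}, arXiv:1304.3487.

\bibitem[J]{J} E. Jeandel, \emph{Combinatorial search for strong shift equivalence}, arXiv:2609.03567.

\bibitem[Kr1]{Kr1} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem[Kr2]{Kr2} W. Krieger, \emph{On images of sofic systems}, arXiv:1101.1750.

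\bibitem[Kr3]{Kr3} W. Krieger, \emph{On the subsystems of certain sofic shifts}, arXiv:2507.02717.

\bibitem[LM]{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem[M]{M} S. MacDonald, \emph{Encoding subshifts through sliding block codes}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1609--1628.

\bibitem[MMTW]{MMTW} B. Marcus, T. Meyerovitch, K. Thomsen and C. Wu, \emph{Factorizable embeddings and the period of an irreducible sofic shift}, arXiv:2508.02554.

\bibitem[MMW]{MMW} B. Marcus, T. Meyerovitch and C. Wu, \emph{A Krieger embedding theorem for near Markov sofic shifts}, arXiv:2606.25475.

\bibitem[ST1]{ST1} V. Salo and I. T\"orm\"a, \emph{Category theory of symbolic dynamics}, arXiv:1309.2456.

\bibitem[ST2]{ST2} V. Salo and I. T\"orm\"a, \emph{Complexity of conjugacy, factoring and embedding for countable sofic shifts of rank 2}, arXiv:1408.6695.

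\bibitem[S]{S} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem[T]{T} K. Thomsen, \emph{On the structure of a sofic shift space}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3557--3619.

\end{thebibliography}

\end{document}
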